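\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Red}{\mathbf{AffGr}_K^{\mathrm{red}}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\title[The Absolute Iterative Differential Galois Group]{The Absolute Iterative Differential Galois Group of a Function Field}
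\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the absolute iterative differential Galois group of a function field in one variable over an algebraically closed field $K$ of positive characteristic. It is the free proalgebraic group on $|K|$ generators with values in the algebraic closure of $K((t))$. We also solve iterative differential embedding problems with arbitrary kernel, and we characterize the fields of transcendence degree less than $|K|^{\aleph_0}$ over which all embedding problems for reduced algebraic groups are properly solvable.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an iterative differential field (ID-field) of characteristic $p>0$ whose field of constants $K$ is algebraically closed. The Galois groups of the Picard-Vessiot extensions of $F$ are the algebraic quotients of one affine group scheme $\Pi_F$, the Tannakian fundamental group of the ID-modules over $F$. The inverse problem asks for a list of these quotients, and embedding problems ask how they fit together. Behind both stands the problem of determining $\Pi_F$ itself.

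For a function field $F$ in one variable, B.H. Matzat and M. van der Put realized all reduced linear algebraic groups (\cite{MvdP03a}, \cite{MvdP03b}). A. Maurischat extended this to finitely generated ID-fields \cite{Mau19}. Building on \cite{Mat01} and \cite{Roe07}, S. Ernst \cite{Ern11} obtained proper solutions over function fields in one variable for the embedding problems in the category $\Red$ of reduced linear algebraic groups, under the assumption that the kernel is reduced as well. He expressed this by calling $\Pi_F$ ``reduced free''. That property does not determine a group up to isomorphism.

In characteristic zero the corresponding group is known. Matzat conjectured that it is a free proalgebraic group on $|K|$ generators, a notion made precise by M. Wibmer \cite{Wib20}. After the partial results \cite{BHHW21a}, \cite{BHHW21b} and \cite{Wib21}, the conjecture was proved by R. Feng and M. Wibmer \cite{FW22}.

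The same statement is false in characteristic $p$. The additive group is a quotient of $\Pi_F$, but finitely many of its $K$-points generate only a finite subgroup. We show that the conjecture becomes true when the generators take their values in a suitable larger field. Put
\[
\kappa:=|K|,\qquad \lambda:=\kappa^{\aleph_0}.
\]

\textbf{Theorem A:} \textit{Let $F$ be an ID-field which is a function field in one variable over $K$. Let $X$ be a set of cardinality $\kappa$ and let $\Omega$ be an algebraic closure of $K((t))$. Then $\Pi_F$ is the free proalgebraic group on $X$ with values in $\Omega$. That is, there are bijections
\[
\Hom(\Pi_F,\G)\;\cong\;\{g\colon X\to\G(\Omega)\mid g(x)=1\text{ for all but finitely many }x\},
\]
natural in the affine group scheme $\G$ of finite type over $K$.}

\medskip
In particular $\Pi_F$ depends only on $K$. The next theorem removes Ernst's hypothesis on the kernel and also admits groups which are not of finite type. We write $\rk(\G):=\dim_KK[\G]$, and $\pi_0(\G)$ for the group of components.

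\medskip
\textbf{Theorem B:} \textit{Let $F$ be as in Theorem A, let $E/F$ be a Picard-Vessiot extension with group $\G$, and let $\tG\to\G$ be any epimorphism of affine group schemes. This embedding problem has a proper solution if and only if $\tG$ is reduced, $\rk(\tG)\le\lambda$ and $\rk(\pi_0(\tG))\le\kappa$. In particular, all ID-embedding problems in $\Red$ are properly solvable, whatever their kernel.}

\medskip
Our construction uses no geometry of curves, so it applies to many more fields.

\medskip
\textbf{Theorem C:} \textit{Let $F$ be any ID-field with $\trdeg(F/K)<\lambda$.
\begin{enumerate}
\item An ID-embedding problem in $\Red$ has a proper solution if and only if it has a solution which is surjective on component groups. This holds, for example, if it is split with connected kernel.
\item All ID-embedding problems in $\Red$ have a proper solution if and only if $[F:F^p]=p$ and all finite embedding problems of ordinary Galois theory over $F$ have a proper solution.
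\end{enumerate}}

The bound in (1) is sharp (Remark \ref{rem sharp}).

We do not use the results of \cite{Ern11}. Theorems A and B rely on the theorem of D. Harbater \cite{Har95} and F. Pop \cite{Pop95} that the absolute Galois group of a function field in one variable over $K$ is free profinite of rank $\kappa$. The transfinite arguments of Section 3 are modelled on the treatment of saturated groups in \cite{Wib20}. Section 4 produces solutions which need not be proper. The main new step is Section 5, where we construct $\lambda$ independent solutions of any split problem with connected kernel.

\section{Basics and Notation}

A \textbf{group} is an affine group scheme over $K$. It is \textbf{algebraic} if it is of finite type. Subgroups are closed, kernels and images are scheme-theoretic, and epimorphisms are faithfully flat. An epimorphism maps the identity component onto the identity component, and $\pi_0(\Gamma)=\Gamma/\Gamma^\circ$ is profinite.

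A normal subgroup $B$ of $\Gamma$ is \textbf{coalgebraic} if $\Gamma/B$ is algebraic. If $\rk(\Gamma)\le\lambda$, there is a family of coalgebraic subgroups, indexed by $\lambda$, with trivial intersection. For a downward directed family of normal subgroups $B_j$ we have $K[\Gamma/\bigcap B_j]=\bigcup K[\Gamma/B_j]$. So a coalgebraic subgroup containing $\bigcap B_j$ contains some $B_j$. Note that $\lambda$ is uncountable.

An \textbf{ID-field} is a field $F$ with an iterative derivation $(\partial^{(k)})_{k\in\NN}$ whose field of constants is $K$. We make the usual assumption $\partial^{(1)}\neq0$. The following facts can be found in \cite{Mat01} and \cite{MvdP03a}, and in \cite{Mau10} as far as non-reduced groups are concerned.

The fields $F_l:=\bigcap_{j<l}\ker(\partial^{(p^j)})$ satisfy $F^{p^l}\subseteq F_l$, $[F:F_l]=p^l$ and $\bigcap_lF_l=K$. For $k<p^l$ the map $\partial^{(k)}$ is $F_l$-linear. If $\partial^{(1)}(t)\ne0$, then $\partial^{(p^l)}(t^{p^l})=\partial^{(1)}(t)^{p^l}\neq0$ and $F=F_l(t)$ for all $l$.

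The tensor category of ID-modules $M$ over $F$ is equivalent to that of \textbf{projective systems}. These are sequences of finite dimensional $F_l$-vector spaces $M_l$ with isomorphisms $F_l\otimes_{F_{l+1}}M_{l+1}\to M_l$. Here $M=M_0=F\otimes_{F_l}M_l$, and $\partial_M^{(k)}=\partial^{(k)}\otimes\mathrm{id}$ for $k<p^l$.

An \textbf{iterative Picard-Vessiot field} (IPV-field) for $M$ is an ID-field $E\supseteq F$ with constants $K$ which is generated by the entries of a fundamental solution matrix. It exists, is unique up to isomorphism, and is the function field of a torsor under the Galois group scheme. By successively adjoining solutions of all ID-modules over $F$ we get an ID-field $F^{\mathrm{PV}}$. Taking solutions in $F^{\mathrm{PV}}$ is a fibre functor, and $\Pi_F$ is its automorphism group. The coalgebraic subgroups $B$ of $\Pi_F$ correspond to the IPV-fields $E_B\subseteq F^{\mathrm{PV}}$. The Galois group scheme of $E_B/F$ is $\Pi_F/B$, and
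\[
E_{B\cap B'}=E_BE_{B'},\qquad \trdeg(E_B/F)=\dim(\Pi_F/B).
\]
The IPV-fields with finite reduced group are the finite Galois extensions. Hence $\pi_0(\Pi_F)$ is the absolute Galois group $G_F$.

\begin{lemma}\label{lem basic}
\begin{enumerate}
\item If $[F:F^p]=p$, then $F_l=F^{p^l}$ and $\Pi_F$ is reduced. This applies when $\trdeg(F/K)=1$.
\item If $|F|\le\lambda$, then $\rk(\Pi_F)\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is known, see \cite{Mau10}. The first claim follows by comparing degrees. If $\partial^{(1)}(t)\neq0$, then $F^{1/p}=F(t^{1/p})$, and $t$ is not a $p$-th power in any IPV-field $E$. So $E/F$ is separable, and the torsor and its group are smooth. A field of transcendence degree one has $[F:F^p]\le p$, and an ID-field is not perfect.

(2) There are at most $|F|^{\aleph_0}\le\lambda$ projective systems up to isomorphism, and their matrix coefficients span $K[\Pi_F]$.
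\end{proof}

\begin{defn}
Let $\G$ be an algebraic group. An \textbf{ID-torsor} under $\G$ is a sequence $P=(P_l)$ of right $\G$-torsors over the fields $F_l$, with transition isomorphisms $P_{l+1}\otimes_{F_{l+1}}F_l\to P_l$.
\end{defn}

\begin{lemma}\label{lem dict}
The $\G(K)$-conjugacy classes of homomorphisms $\rho\colon\Pi_F\to\G$ correspond, functorially in $\G$, to the isomorphism classes of ID-torsors under $\G$. If $\beta\colon\tG\to\G$ is an epimorphism of algebraic groups and $P$ belongs to $\rho$, then each ID-torsor $\widetilde P$ with $\beta_*\widetilde P\cong P$ belongs to a lift of $\rho$.
\end{lemma}
\begin{proof}
A homomorphism $\rho$ amounts to an exact $K$-linear tensor functor from the representations of $\G$ to projective systems, together with an isomorphism between the resulting fibre functor over $K$ and the forgetful one. Such an isomorphism exists because $K$ is algebraically closed, and it is unique up to $\G(K)$. The tensor functor is a compatible sequence of fibre functors over the $F_l$, and these correspond to torsors by \cite{DM82}, Theorem 3.2. The last claim holds because $\tG(K)\to\G(K)$ is surjective.
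\end{proof}

\begin{lemma}\label{lem forms}
Let $\N\in\Red$ be connected, let $k\supseteq K$ be a field, and let $\N'$ be a $k$-group which becomes isomorphic to $\N$ over $k^{\sep}$. Then $\N'$ is unirational over $k$. If $\N$ is commutative and unipotent, then $H^i(k,\N')=0$ for $i\ge1$.
\end{lemma}
\begin{proof}
The unipotent radical of $\N'$ is defined over $k^{\sep}$ and Galois stable, so it descends to a $k$-subgroup $\mathcal U$. This group is split over $k^{\sep}$. It is therefore split over $k$, since the maximal split subgroup commutes with separable field extensions (\cite{CGP15}, Theorem B.3.4). So $\mathcal U$ is a successive extension of copies of $\Ga$. This gives the second claim. It also shows that $\N'\cong\mathcal U\times\N'/\mathcal U$ as varieties, with $\mathcal U$ an affine space. Finally, connected reductive groups are unirational over any field (\cite{Bor91}, Theorem 18.2).
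\end{proof}

\section{ID-Embedding Problems}

\begin{defn}
An \textbf{embedding problem} $\mathcal E(\alpha,\beta)$ for a group $\Gamma$ consists of epimorphisms $\alpha\colon\Gamma\to\G$ and $\beta\colon\tG\to\G$. Its \textbf{kernel} is $\A:=\ker(\beta)$. A \textbf{solution} is a homomorphism $\rho\colon\Gamma\to\tG$ with $\beta\rho=\alpha$. It is \textbf{proper} if it is an epimorphism. Applying $\pi_0$ gives the \textbf{induced profinite problem}. For $\Gamma=\Pi_F$ we speak of an \textbf{ID-embedding problem}. It lies in $\Red$ if $\G$ and $\tG$ do.
\end{defn}

For algebraic $\tG$, a proper solution of an ID-embedding problem is thus an IPV-field containing $E_{\ker(\alpha)}$, with an identification of its group with $\tG$ under which restriction becomes $\beta$.

We will characterize $\Pi_F$ by two properties.

\begin{defn}\label{def rich}
Let $\Gamma$ be a group.
\begin{itemize}
\item $\Gamma$ is \textbf{projective} if, for each epimorphism $\tG\to\G$ in $\Red$, every homomorphism $\Gamma\to\G$ lifts to $\tG$.
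\item $\Gamma$ is \textbf{rich} if the following holds. Let $\N\rtimes\G$ be a semidirect product in $\Red$ with $\N$ connected, let $\rho\colon\Gamma\to\G$ be a homomorphism, and let $(B_j)_{j\in J}$ be coalgebraic subgroups of $\Gamma$ contained in $\ker(\rho)$, with $|J|<\lambda$. Then $\rho$ has a lift $\sigma\colon\Gamma\to\N\rtimes\G$ with $\sigma(B_j)=\N$ for all $j$.
\end{itemize}
A homomorphism $\alpha\colon\Gamma\to\G$ is \textbf{small} if $\ker(\alpha)\supseteq\Gamma^\circ\cap\bigcap_{j\in J}B_j$ for some coalgebraic subgroups $B_j$ with $|J|<\lambda$. This is always so if $\G$ is algebraic.
\end{defn}

\begin{lemma}\label{lem step}
Let $\mathcal E(\alpha,\beta)$ be an embedding problem for $\Gamma$ with $\alpha$ small, $\tG$ reduced and $\A$ algebraic.
\begin{enumerate}
\item The kernel of any solution is the intersection of $\ker(\alpha)$ with a coalgebraic subgroup. If $\Gamma$ is projective, a solution exists.
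\item If $\Gamma$ is rich and $\rho$ is a solution with $\pi_0(\rho)$ surjective, then there is a proper solution.
\end{enumerate}
In particular, there is a proper solution if $\Gamma$ is projective and rich and $\A\subseteq\tG^\circ$.
\end{lemma}
\begin{proof}
As $\A$ is algebraic, there is a coalgebraic subgroup $C$ of $\tG$ with $C\cap\A=1$. The groups $\tG_1:=\tG/C$ and $\G_1:=\tG/\A C$ lie in $\Red$, and $\tG=\G\times_{\G_1}\tG_1$. So the solutions are the pairs $(\alpha,\rho_1)$ in which $\rho_1\colon\Gamma\to\tG_1$ lifts the given map $\Gamma\to\G_1$. This proves (1).

For (2) write $\rho=(\alpha,\rho_1)$. Since $\tG_1$ is reduced, $\N:=\A^\circ_{\red}$ is normal in $\tG_1$, and hence in $\tG$. Choose a nonempty family $(B_j)$ showing that $\alpha$ is small. We may assume that it is closed under finite intersections and that $B_j\subseteq\ker(\rho_1)$. Let $\sigma\colon\Gamma\to\N\rtimes\tG_1$ be a lift of $\rho_1$ with $\sigma(B_j)=\N$ for all $j$, and put $B:=\bigcap B_j$. The coalgebraic subgroup $B\cdot\ker(\sigma)$ contains some $B_j$, so $\sigma(B)=\N$. As $B/(B\cap\Gamma^\circ)$ is profinite and $\N$ is connected, we also have $\sigma(B\cap\Gamma^\circ)=\N$.

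Let $\mu\colon\N\rtimes\tG_1\to\tG_1$ be the multiplication. Then $\rho':=(\alpha,\mu\sigma)$ is a solution which agrees with $\rho$ modulo $\N$. Its image $I$ therefore maps onto $\pi_0(\tG)$ and satisfies $I\A=\tG$. It contains $\N$, because $\alpha$ is trivial on $B\cap\Gamma^\circ$. Since $\A/\N$ is finite, the image of $I$ in any algebraic quotient $\G'$ of $\tG$ has dimension $\dim(\G')$. It also meets all components of the reduced group $\G'$, so it equals $\G'$. Hence $I=\tG$.

If $\A\subseteq\tG^\circ$, then $\pi_0(\beta)$ is an isomorphism, so (2) applies to every solution.
\end{proof}

\begin{prop}\label{prop lift}
Let $\Gamma$ be projective and rich. Let $\mathcal E(\alpha,\beta)$ be an embedding problem with $\alpha$ small, $\tG$ reduced and $\rk(\tG)\le\lambda$. Then every proper solution $\theta$ of the induced profinite problem comes from a proper solution of $\mathcal E(\alpha,\beta)$.
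\end{prop}
\begin{proof}
Put $\A_0:=\A\cap\tG^\circ$, so that $\tG/\A_0=\G\times_{\pi_0(\G)}\pi_0(\tG)$. The map $\alpha_0:=(\alpha,\theta)\colon\Gamma\to\tG/\A_0$ is small. It is an epimorphism, because its image contains $\alpha_0(\Gamma^\circ)=\G^\circ\times1$ and maps onto $\pi_0(\tG)$.

Choose coalgebraic subgroups $(C_i)_{i<\lambda}$ of $\tG$ with trivial intersection. For ordinals $i\le\lambda$ put $\A_i:=\A_0\cap\bigcap_{j<i}C_j$. We construct compatible epimorphisms $\alpha_i\colon\Gamma\to\tG/\A_i$ such that $\ker(\alpha_i)$ is the intersection of $\ker(\alpha_0)$ with at most $|i|$ coalgebraic subgroups. For $i<\lambda$ this makes $\alpha_i$ small. The group $\A_i/\A_{i+1}$ is algebraic and lies in the identity component of $\tG/\A_{i+1}$, so Lemma \ref{lem step} gives $\alpha_{i+1}$. At limit ordinals we take the projective limit. Then $\alpha_\lambda$ is the required solution.
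\end{proof}

\begin{prop}\label{prop unique}
Let $\Gamma$ and $\Gamma'$ be reduced, projective and rich, with $\rk(\Gamma),\rk(\Gamma')\le\lambda$. Then every isomorphism $f_0\colon\pi_0(\Gamma)\to\pi_0(\Gamma')$ comes from an isomorphism $\Gamma\to\Gamma'$.
\end{prop}
\begin{proof}
Choose families $(C_i)_{i<\lambda}$ and $(C'_i)_{i<\lambda}$ of coalgebraic subgroups of $\Gamma$ and $\Gamma'$, each with trivial intersection. Starting from $M_0=\Gamma^\circ$ and $M_0'=(\Gamma')^{\circ}$, we construct descending chains of normal subgroups and compatible isomorphisms $f_i\colon\Gamma/M_i\to\Gamma'/M_i'$. Here $M_{i+1}$ will be the intersection of $M_i$ with a coalgebraic subgroup contained in $C_i$, and likewise for $M'_{i+1}$. At limit ordinals we take intersections. So for $i<\lambda$ the projections to $\Gamma/M_i$ and $\Gamma'/M_i'$ are small.

Let $f_i$ be given. By Lemma \ref{lem step}, the map $\Gamma'\to\Gamma'/M'_i\cong\Gamma/M_i$ lifts to an epimorphism $h\colon\Gamma'\to\Gamma/(M_i\cap C_i)$. Put $M'_{i+1}:=\ker(h)\cap C'_i$. By the same lemma, the projection $\Gamma\to\Gamma/(M_i\cap C_i)$ lifts along the map induced by $h$ to an epimorphism $\Gamma\to\Gamma'/M'_{i+1}$. Let $M_{i+1}$ be its kernel and $f_{i+1}$ the induced isomorphism. Since $M_\lambda$ and $M'_\lambda$ are trivial, $f_\lambda$ is as required.
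\end{proof}

\section{Decomposition and Solution of ID-Embedding Problems}

In this section we prove projectivity. As the solutions need not be proper, we may pass to subgroups, and only three types of kernel remain.

\begin{lemma}\label{lem decom}
Let $\beta\colon\tG\to\G$ be an epimorphism in $\Red$. There is a reduced subgroup of $\tG$ on which $\beta$ is a composite of epimorphisms in $\Red$, ending in $\G$, each of whose kernels is
\begin{enumerate}
\item[(a)] finite and reduced, or
\item[(b)] reduced, connected, commutative and unipotent, or
\item[(c)] infinitesimal.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that no proper reduced subgroup of $\tG$ maps onto $\G$. Let $\T$ be a maximal torus of the normal subgroup $\N:=\A^\circ_{\red}$. Since the maximal tori of $\N$ are conjugate, the reduced normalizer of $\T$ in $\tG$ maps onto $\G$. So $\T$ is normal in $\tG$.

Suppose $\T\neq1$. Let $\overline\G$ be the quotient of $\tG$ by $R_u(\tG^\circ)\cdot[\tG^\circ,\tG^\circ]$. Its identity component $\mathcal S$ is a torus. The image $\overline\T$ of $\T$ in $\mathcal S$ is nontrivial, because a normal torus of a connected reductive group has finite intersection with the commutator subgroup. Maschke's theorem, applied to the rational cocharacters of $\mathcal S$, gives a proper subtorus $\mathcal S'$ of $\mathcal S$, normal in $\overline\G$, with $\mathcal S=\overline\T\mathcal S'$. By \cite{BS64}, Lemme 5.11, there is a finite subgroup $H$ with $\overline\G=\mathcal SH$. The reduced preimage of $\mathcal S'H$ is then a proper subgroup of $\tG$ whose product with $\T$ is $\tG$. It maps onto $\G$, a contradiction.

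Hence $\N$ is unipotent. The derived series of $\N$, followed by $\N\subseteq\A^\circ\subseteq\A$, consists of normal subgroups of $\tG$ and gives the decomposition.
\end{proof}

We lift torsors rather than defining matrices, since an isogeny need not be surjective on $F_l$-points.

\begin{lemma}\label{lem smooth}
Let $G_F$ be a projective profinite group, and let $\beta\colon\tG\to\G$ be an epimorphism in $\Red$ with kernel of type (a) or (b). Then every homomorphism $\Pi_F\to\G$ lifts to $\tG$.
\end{lemma}
\begin{proof}
Let $P$ be the associated ID-torsor. A lift of $P_l$ is a $\tG$-torsor $Q$ over $F_l$ with an isomorphism $\beta_*Q\cong P_l$.

We first show that each $P_l$ has a lift. As $\G$ is smooth, $P_l$ is given by a continuous cocycle $c\colon G_{F_l}\to\G(F_l^{\sep})$. As $\beta$ is smooth, it is surjective on $F_l^{\sep}$-points. In case (a), the pairs $(g,\gamma)\in\tG(F_l^{\sep})\rtimes G_{F_l}$ with $\beta(g)=c_\gamma$ form a profinite extension of $G_{F_l}$ by $\A(K)$. Since $F/F_l$ is purely inseparable, $G_{F_l}\cong G_F$ is projective. So the extension splits, and a splitting is a cocycle lifting $c$. In case (b), the obstruction to lifting $c$ lies in $H^2(F_l,{}_c\A)$, where ${}_c\A$ is the twist of $\A$ by $c$ (\cite{Ser97}, I.5.6). This group vanishes by Lemma \ref{lem forms}.

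Now fix a lift of $P_{l+1}$ and let $\A'$ be its automorphism group scheme. It becomes isomorphic to $\A$ over $F_{l+1}^{\sep}$. The lifts of $P_{l+1}$ are classified by $H^1(F_{l+1},\A')$, and those of $P_l$ by $H^1(F_l,\A')$. The map between these sets is surjective. In case (a) this holds because $\A'$ is \'etale and $F_l/F_{l+1}$ is purely inseparable, and in case (b) the target is zero. So every lift of $P_l$ is the base change of a lift of $P_{l+1}$. Starting with any lift of $P_0$, we obtain an ID-torsor lifting $P$, and Lemma \ref{lem dict} applies.
\end{proof}

The next lemma is the form we need of the perfectness of stratified fundamental groups, which is due to J.P. dos Santos \cite{dS07}.

\begin{lemma}\label{lem inf}
Let $[F:F^p]=p$, and let $\beta\colon\tG\to\G$ be an epimorphism in $\Red$ with infinitesimal kernel. Then every homomorphism $\rho\colon\Pi_F\to\G$ lifts to $\tG$.
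\end{lemma}
\begin{proof}
First let $\beta$ be the relative Frobenius $\Fr\colon\tG\to\tG^{(p)}$. The functor $Z\mapsto Z^{(p)}$ is an autoequivalence of the category of $K$-schemes. Since $F_{l+1}=F_l^p$, the relative Frobenius of $\Spec F_l$ is identified with $\Spec F_l\to\Spec F_{l+1}$. So $Q\mapsto Q^{(p)}$ is an equivalence from $\tG$-torsors over $F_l$ to $\tG^{(p)}$-torsors over $F_{l+1}$. The relative Frobenius of $Q$ induces a natural isomorphism $\Fr_*Q\cong Q^{(p)}\otimes_{F_{l+1}}F_l$.

Given an ID-torsor $P$ under $\tG^{(p)}$, define an ID-torsor $Q$ under $\tG$ by $Q_l^{(p)}=P_{l+1}$, with the transition maps coming from $P$. The isomorphisms $\Fr_*Q_l\cong P_{l+1}\otimes F_l\to P_l$ commute with the transition maps. So $Q$ lifts $P$.

In general there are $n$ and $\gamma\colon\G\to\tG^{(p^n)}$ with $\gamma\beta=\Fr^n$. By the first case, applied $n$ times, there is $\widetilde\rho\colon\Pi_F\to\tG$ with $\gamma\beta\widetilde\rho=\gamma\rho$. The map $\gamma$ is injective on points with values in any field, and $\Pi_F$ is reduced. Hence $\beta\widetilde\rho=\rho$.
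\end{proof}

The three lemmas together give the following theorem.

\begin{thm}\label{thm proj}
If $[F:F^p]=p$ and $G_F$ is a projective profinite group, then $\Pi_F$ is projective.
\end{thm}

\section{Split ID-Embedding Problems with Connected Kernel}

We now show that $\Pi_F$ is rich. To do so we change the transition maps of an ID-torsor at a very sparse set of levels. Long gaps of this kind were used for the inverse problem in \cite{MvdP03a}. Here the changes depend polynomially on a parameter $s\in K^{\NN}$, in such a way that one choice of gaps works for all parameters.

\begin{defn}
A subset of $F$ is \textbf{bounded} if it is contained in $\{a/b\mid a,b\in W,\ b\ne0\}$ for some finite dimensional $K$-subspace $W$ of $F$. A subset of $F[z_1,\dots,z_m]$ is \textbf{bounded} if the degrees of its elements are bounded and their coefficients form a bounded set.
\end{defn}

Finite sets and $K$ are bounded. So are the union of two bounded sets and the sets of sums, differences, products and quotients of their elements.

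\begin{lemma}\label{lem bounded}
\begin{enumerate}
\item If $S\subseteq F$ is bounded, then $S\cap F_l\subseteq K$ for large $l$.
\item Given $l$ and a bounded set of nonzero polynomials in $m$ variables, there is a point of $F_l^m$ at which none of them vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_n$ be a $K$-basis of a subspace $W\subseteq F$. We claim that it is linearly independent over $F_l$ for large $l$. Let $R_l\subseteq F^n$ be the $F$-span of the $F_l$-linear relations between the $w_i$. These spaces decrease, so they are eventually equal to one space $R$. The reduced echelon basis of $R$ has entries in $F_l$ for all large $l$, hence in $K$. So $R=0$.

(1) Take $l$ as in the claim. If $\sum a_iw_i=c\sum b_iw_i$ with $c\in F_l$, with $a_i,b_i\in K$ and with some $b_i\neq0$, then $a_i=cb_i$ and so $c\in K$.

(2) After clearing the denominators of each polynomial, we may assume that all coefficients lie in one space $W$. We may increase $l$ so that the claim holds. Each polynomial has the form $\sum w_ih_i$ with $h_i\in K[z_1,\dots,z_m]$ not all zero. Let $D$ exceed all degrees and choose $x\in F_l\setminus K$. As $x$ is transcendental over $K$, a nonzero $h_i$ has a nonzero value at $(x,x^D,\dots,x^{D^{m-1}})$. All these values lie in $F_l$, so $\sum w_ih_i$ does not vanish at this point.
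\end{proof}

\begin{prop}\label{prop generic}
Let $F$ be countably generated over $K$. For each $l$ let $\N_l$ be a smooth connected affine group over $F_l$ which is unirational over $F_l$. Let isomorphisms $\N_{l+1}\otimes F_l\cong\N_l$ be given, and use them to regard $\N_l(F_l)$ as a subgroup of $\N_0(F)$. Then there are elements $n_l(s)\in\N_l(F_l)$, for $l\in\NN$ and $s\in K^{\NN}$, such that the products
\[
u_l(s):=n_0(s)\cdots n_{l-1}(s)
\]
have the following property. For all pairwise distinct $s^1,\dots,s^r\in K^\NN$ and all $f\in F(\N_0^r)\setminus K$, there is an $l$ such that $f$ is defined at $(u_l(s^1),\dots,u_l(s^r))$ and its value there is not in $F_l$.
\end{prop}
\begin{proof}
Embed $\N_0$ in some $\mathrm{GL}_{n,F}$. Choose finite dimensional $K$-subspaces $K\subseteq W_1\subseteq W_2\subseteq\cdots$ whose union is a ring with quotient field $F$. Let $\mathcal P_{j,r}$ be the set of polynomials in the entries of $r$ matrices which have degree at most $j$, have coefficients in $W_j$, and do not vanish identically on $\N_0^r$. Call $(s^1,\dots,s^r)$ \textbf{$j$-admissible} if $r\le j$ and the truncations of the $s^i$ to their first $j$ coordinates are pairwise distinct.

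We construct levels $0=l_1<l_2<\cdots$, and put $n_l(s):=1$ whenever $l$ is not one of them. Suppose that $l=l_j$ and the elements $u_l(s)$ have been defined, and that the entries of all the $u_l(s)$ form a bounded set.

\emph{1. A family of candidates.} By unirationality there are a nonzero polynomial $q$ over $F_l$ in $m$ variables and a dominant $F_l$-morphism $\varphi$ from $\{q\neq0\}\subseteq\mathbb A^m$ to $\N_l$. Replacing $q$ by a power, we may assume that the matrix $q\varphi$ has polynomial entries over $F$. Let $\mu_1,\dots,\mu_e$ be the monomials of degree less than $j$ in the first $j$ coordinates of $s$. For $z=(z_1,\dots,z_e)\in(\mathbb A^m)^e$ put
\[
w(s,z):=\sum_{k=1}^e\mu_k(s)z_k\in\mathbb A^m.
\]
Let $(s^1,\dots,s^r)$ be $j$-admissible. Arbitrary values at $r$ distinct points of $K^j$ can be interpolated by a polynomial of degree less than $r$. So the linear map $z\mapsto(w(s^i,z))_{i\le r}$ is surjective. Consequently, for $a\in\mathcal P_{j,r}$,
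\[
\prod_{i=1}^r q(w(s^i,z))^{j}\cdot a\bigl(u_l(s^1)\varphi(w(s^1,z)),\dots,u_l(s^r)\varphi(w(s^r,z))\bigr)
\]
is a nonzero polynomial in $z$. As the admissible tuple and $a$ vary, these polynomials form a bounded set. Indeed, their degrees are bounded, and their coefficients arise by a bounded number of ring operations from $W_j$, the entries of the $u_l(s)$, and the coefficients of $q$ and $q\varphi$.

\emph{2. Choice of $n_l(s)$.} By Lemma \ref{lem bounded} (2) there is $z\in F_l^{me}$ at which none of these polynomials vanishes. The case $r=1$, $a=1$ shows that $q(w(s,z))\neq0$ for all $s$. Put
\[
n_l(s):=\varphi(w(s,z))\in\N_l(F_l).
\]
The entries of the $u_{l+1}(s)$ again form a bounded set. For a $j$-admissible tuple, no element of $\mathcal P_{j,r}$ vanishes at $u:=(u_{l+1}(s^i))_{i\le r}$.

\emph{3. Choice of the next level.} The quotients $a(u)/b(u)$, for all $j$-admissible tuples and all $a,b\in\mathcal P_{j,r}$, form a bounded set $S$. By Lemma \ref{lem bounded} (1) we can choose $l_{j+1}>l$ with $S\cap F_{l_{j+1}}\subseteq K$. Then $u_{l_{j+1}}(s)=u_{l+1}(s)$, and the construction continues.

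Now let $s^1,\dots,s^r$ and $f$ be given. For large $j$ the tuple is $j$-admissible and $f=a/b$ with $a,b\in\mathcal P_{j,r}$. Since $f\notin K$, we have $a-cb\in\mathcal P_{j,r}$ for every $c\in K$. By step 2, $f$ is defined at $u=(u_{l_{j+1}}(s^i))_i$ and $f(u)\notin K$. By step 3, $f(u)\notin F_{l_{j+1}}$.
\end{proof}

The next lemma turns this into a lower bound for Galois groups.

\begin{lemma}\label{lem dim}
Let $\G$ be algebraic, let $P$ be the ID-torsor of $\rho\colon\Pi_F\to\G$, and let $Z$ be an integral affine $\G$-variety over $K$. Put $Z_l:=P_l\times^{\G}Z$, and embed $F_l(Z_l)$ in $F(Z_0)$ by the transition maps. If $\bigcap_lF_l(Z_l)=K$, then $\dim\rho(\Pi_F)\ge\dim Z$.
\end{lemma}
\begin{proof}
The $Z_l$ are geometrically integral, so $F(Z_0)=F\otimes_{F_l}F_l(Z_l)$. For $k<p^l$ the map $\partial^{(k)}\otimes\mathrm{id}$ does not depend on $l$. These maps form an iterative derivation of $F(Z_0)$, whose constants are $\bigcap_lF_l(Z_l)=K$.

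Choose a finite dimensional $\G$-submodule $V$ of $K[Z]$ which generates this algebra. The projective system $(P_l\times^\G V)_l$ gives an ID-submodule $M$ of $F(Z_0)$ which generates this field over $F$. Let $E'$ be an IPV-field for $F(Z_0)\otimes_FM$ over $F(Z_0)$. The subfield $E$ generated over $F$ by a fundamental solution matrix of $M$ is an IPV-field for $M$.

The inclusion of $M$ extends to an ID-homomorphism $E'\otimes_FM\to E'$, which sends solutions into $K$. Every element of $M$ is an $E$-linear combination of solutions. Hence $M\subseteq E$, and so $F(Z_0)\subseteq E$. The Galois group of $E/F$ is a quotient of $\rho(\Pi_F)$. Therefore $\dim Z\le\trdeg(E/F)\le\dim\rho(\Pi_F)$.
\end{proof}

\begin{thm}\label{thm rich}
If $\trdeg(F/K)<\lambda$, then $\Pi_F$ is rich.
\end{thm}
\begin{proof}
Let $\N\rtimes\G$, $\rho$ and $(B_j)_{j\in J}$ be as in Definition \ref{def rich}. We may assume $d:=\dim\N>0$. The ID-torsor of $\rho$ involves only finitely many elements of each $F_l$. Adjoin to $K$ these elements, an element $t$ with $\partial^{(1)}(t)\neq0$, and all their derivatives. This gives a countably generated ID-subfield $F'$, with $F'_l=F'\cap F_l$, and the ID-torsor comes from an ID-torsor $P$ over $F'$.

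\emph{1. A family of lifts.} Over $F'_l$ put
\[
\N_l:=P_l\times^\G\N,\qquad \widetilde P_l:=P_l\times^\G(\N\rtimes\G).
\]
As $\G$ is smooth, $P_l$ has a point over $(F'_l)^{\sep}$, so $\N_l$ is unirational by Lemma \ref{lem forms}. Choose the $n_l(s)$ by applying Proposition \ref{prop generic} to $F'$.

Left multiplication of $\N$ on $\N\rtimes\G$ makes $\N_l(F'_l)$ act by automorphisms on the $(\N\rtimes\G)$-torsor $\widetilde P_l$. The induced action on $\widetilde P_l/\N=P_l$ is trivial, and that on $\widetilde P_l/\G=\N_l$ is left translation. Let $\widetilde P(s)$ be the ID-torsor whose $l$-th transition map is the one induced by $P$, followed by $n_l(s)$. It lifts $P$. After extension to $F$ it therefore belongs to a lift $\sigma_s\colon\Pi_F\to\N\rtimes\G$ of $\rho$.

Fix a faithful representation of $\N\rtimes\G$. It turns $\widetilde P(s)$ into an ID-module over $F'$. Let $Y_s$ be a fundamental solution matrix of this module with entries in $F^{\mathrm{PV}}$. Then $E_{\ker(\sigma_s)}=F(Y_s)$.

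\emph{2. Independence over $F'$.} Let $s^1,\dots,s^r$ be pairwise distinct. Consider the ID-torsor $\prod_i\widetilde P(s^i)$ under $(\N\rtimes\G)^r$ and the variety $Z:=((\N\rtimes\G)/\G)^r\cong\N^r$. Here $Z_l=\N_l^r$, and the composite transition map $Z_l\otimes F'\to Z_0$ is left translation by $(u_l(s^i))_i$. This point of $Z_0$ is thus the image of an $F'_l$-rational point of $Z_l$, namely the identity. A function in $F'_l(Z_l)$ which is defined there takes a value in $F'_l$. So Proposition \ref{prop generic} shows that $\bigcap_lF'_l(Z_l)=K$, and Lemma \ref{lem dim} gives
\[
\trdeg\bigl(F'(Y_{s^1},\dots,Y_{s^r})/F'\bigr)\ge rd.\tag{$\ast$}
\]

\emph{3. Choice of $s$.} Let $L$ be the compositum of $F$ and all the $E_{B_j}$, and let $T$ be a transcendence basis of $L/F'$. Then $|T|<\lambda$. Suppose that $\trdeg(L(Y_s)/L)<d$ for all $s$. Then for each $s$ there is a finite set $T_s\subseteq T$ with $\trdeg(F'(T_s,Y_s)/F'(T_s))<d$. There are $\lambda$ parameters $s$ and fewer than $\lambda$ finite subsets of $T$. So one finite set $T'$ occurs for infinitely many $s$. For $r>|T'|$ of these parameters, the left side of $(\ast)$ is at most $|T'|+r(d-1)<rd$, a contradiction.

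Hence $\trdeg(L(Y_s)/L)\ge d$ for some $s$. For this $s$ and every $j$,
\[
\dim\sigma_s(B_j)=\trdeg\bigl(E_{B_j}(Y_s)/E_{B_j}\bigr)\ge d.
\]
Since $\sigma_s(B_j)$ is a subgroup of the reduced connected group $\N$, it equals $\N$.
\end{proof}

\section{An Obstruction for Infinitesimal Kernels}

The hypothesis $[F:F^p]=p$ in Lemma \ref{lem inf} is necessary for the fields we consider.

\begin{prop}\label{prop obstr}
Let $\trdeg(F/K)<\lambda$ and $[F:F^p]>p$. Then there is an epimorphism $\Pi_F\to\Ga$ which does not lift along $\Fr\colon\Ga\to\Ga$, $x\mapsto x^p$.
\end{prop}
\begin{proof}
Choose $t$ with $\partial^{(1)}(t)\neq0$. Since $F_{l+1}(t)=F\neq F^p(t)$, there is $x_l\in F_{l+1}\setminus F^p(t)$. Choose a derivation $\delta_l\colon F_{l+1}\to F_{l+1}$ which vanishes on $F_{l+1}\cap F^p(t)$ and has $\delta_l(x_l)=1$. It kills $t^{p^{l+1}}$, so it extends to $F$ with $\delta_l(t)=0$. Put
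\[
\Lambda_l:=\partial^{(p^l)}\circ\delta_l,\qquad d_l:=t^{p^l}x_l\in F_l.
\]
Then $\Lambda_l$ is $K$-linear, vanishes on $F^p+F_{l+1}$, and satisfies $\Lambda_l(d_l)\neq0$.

For $a\in K^\NN$ consider the ID-torsor under $\Ga$ whose terms are trivial and whose transition maps are the translations by $a_ld_l$. Suppose that it lifts along $\Fr$. All $\Ga$-torsors over a field are trivial, so there are $e_l,c_l\in F_l$ with $a_ld_l=e_l^p+c_l-c_{l+1}$. Summing and applying $\Lambda_l$, we get
\[
\Lambda_l(c_0)=\sum_{i\le l}a_i\Lambda_l(d_i)\qquad\text{for all }l.\tag{$\ast\ast$}
\]
We show that for some $a$ no $c_0\in F$ satisfies $(\ast\ast)$. If $\kappa<\lambda$, this holds because $c_0$ determines $a$ and $|F|<\lambda$.

Let $\kappa=\lambda$. Let $T$ be a transcendence basis of $F/K$ and let $S$ be the separable closure of $K(T)$ in $F$. Then $|T|<\kappa$, and $[F:S]<\kappa$ because $F\subseteq S(T^{1/p^\infty})$. So there is a subfield $L_0\subseteq F$ with $|L_0|<\kappa$ which contains $T$, an $S$-basis of $F$ and all $d_l$, and which is stable under all $\delta_l$ and $\partial^{(k)}$. The extension $F/KL_0$ is separable algebraic. Choose the $a_l\in K$ algebraically independent over $L_0$.

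Any $c_0\in F$ is separable algebraic over $L_0(b_1,\dots,b_n)$ for some $b_i\in K$. By separability, $L:=L_0(b_1,\dots,b_n,c_0)$ is stable under all $\delta_l$ and $\partial^{(k)}$. So $(\ast\ast)$ would give $a_l\in L$ for all $l$, by induction. This is impossible, since $\trdeg(L/L_0)$ is finite.

In both cases we obtain a homomorphism $\rho\colon\Pi_F\to\Ga$ which does not lift. If it is not an epimorphism, its image is finite. By Theorem \ref{thm rich} there is an epimorphism $\sigma\colon\Pi_F\to\Ga$, and then $\rho+\Fr\circ\sigma$ is an epimorphism which does not lift.
\end{proof}

\section{The Embedding Theorem}

Parts (1) and (3) of the following theorem make up Theorem C.

\begin{thm}\label{thm emb}
Let $F$ be an ID-field with $\trdeg(F/K)<\lambda$.
\begin{enumerate}
\item An ID-embedding problem in $\Red$ has a proper solution if and only if it has a solution $\rho$ with $\pi_0(\rho)$ surjective.
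\item Suppose that $[F:F^p]=p$ and that $G_F$ is projective. An ID-embedding problem $\mathcal E(\alpha,\beta)$ with small $\alpha$ has a proper solution if and only if $\tG$ is reduced, $\rk(\tG)\le\lambda$, and the induced profinite problem has a proper solution.
\item All ID-embedding problems in $\Red$ have a proper solution if and only if $[F:F^p]=p$ and all finite embedding problems for $G_F$ have a proper solution.
\end{enumerate}
\end{thm}
\begin{proof}
(1) follows from Theorem \ref{thm rich} and Lemma \ref{lem step} (2).

(2) The conditions are necessary by Lemma \ref{lem basic}, since a proper solution embeds $K[\tG]$ in $K[\Pi_F]$. They are sufficient by Theorems \ref{thm proj} and \ref{thm rich} and Proposition \ref{prop lift}.

(3) Finite embedding problems are ID-embedding problems in $\Red$. Together with Proposition \ref{prop obstr} this proves necessity. Conversely, a profinite group whose finite embedding problems are all solvable is projective (\cite{RZ10}, Lemma 7.6.1), so (2) applies.
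\end{proof}

\begin{proof}[Proof of Theorem B]
Here $[F:F^p]=p$. By \cite{Har95} and \cite{Pop95}, $G_F$ is free of rank $\kappa$, and hence projective. For such a free group, an embedding problem over a finite quotient is properly solvable if and only if the group to be realized has at most $\kappa$ open normal subgroups (\cite{RZ10}, Theorem 3.5.9). For the induced profinite problem this says $\rk(\pi_0(\tG))\le\kappa$. Now apply Theorem \ref{thm emb} (2).
\end{proof}

Taking $\G=1$, we see that the three conditions of Theorem B describe all quotients of $\Pi_F$. This solves the inverse problem for proalgebraic groups.

\begin{remark}\label{rem sharp}
The Galois groups of IPV-fields over $K((t))$ are solvable (\cite{MvdP03b}, Section 7). So the split problem $\mathrm{SL}_2\to1$ has no proper solution over this field. As $|K((t))|=\lambda$, we conclude that $\trdeg(K((t))/K)=\lambda$ and that the bound in Theorem \ref{thm emb} (1) cannot be improved.
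\end{remark}

\section{The Freeness Theorem}

Let $X$ be a set and let $\Omega\supseteq K$ be an algebraically closed field. For an algebraic group $\G$, let $\G(\Omega)^{(X)}$ be the set of maps $g\colon X\to\G(\Omega)$ with $g(x)=1$ for all but finitely many $x$. We say that $g$ generates $\G$ if no proper subgroup of $\G$, defined over $K$, contains all $g(x)$ among its $\Omega$-points.

Consider the pairs $(\G,g)$ in which $g$ generates $\G$. There is at most one morphism between two such pairs, and it is an epimorphism. Any two pairs are dominated by the subgroup which they generate in their product. So their isomorphism classes form a directed projective system.

\begin{defn}
The limit $\Phi(X,\Omega)$ of this system is the \textbf{free proalgebraic group on $X$ with values in $\Omega$}.
\end{defn}

By construction, $\Hom(\Phi(X,\Omega),\G)=\G(\Omega)^{(X)}$ for all algebraic $\G$, and epimorphisms correspond to generating maps. For $\Omega=K$ this is the free proalgebraic group of \cite{Wib20}.

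\begin{lemma}\label{lem free}
Let $1\le|X|\le\lambda$ and $\trdeg(\Omega/K)=\lambda$. Then $\Phi:=\Phi(X,\Omega)$ is reduced, projective and rich, and $\rk(\Phi)\le\lambda$. The group $\pi_0(\Phi)$ is free profinite of rank $|X|$.
\end{lemma}
\begin{proof}
The groups in the system are reduced, because $\G(\Omega)=\G_{\red}(\Omega)$. There are at most $\lambda$ pairs, because $|\Omega|=\lambda$. So $\Phi$ is reduced and $\rk(\Phi)\le\lambda$. Epimorphisms of algebraic groups are surjective on $\Omega$-points, so $\Phi$ is projective. For finite reduced groups, the universal property is that of the free profinite group on $X$ (converging to $1$).

Let $\N\rtimes\G$, $\rho$ and $(B_j)$ be as in Definition \ref{def rich}, and let $\rho$ correspond to $g$. Fix $x_0\in X$ and let $y_j$ be its image in $(\Phi/B_j)(\Omega)$. The coordinates of all the $y_j$ generate a field $L$ with $\trdeg(L/K)<\lambda$. So there is $\nu\in\N(\Omega)$ with $\trdeg(L(\nu)/L)=\dim\N$. Define a lift $\sigma$ of $\rho$ by sending $x_0$ to $(\nu,g(x_0))$ and every other $x$ to $(1,g(x))$.

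The image of $\Phi$ in $(\N\rtimes\G)\times\Phi/B_j$ is an extension of $\Phi/B_j$ by $\sigma(B_j)$. Its fibre over $y_j$ contains the point $(\nu,g(x_0))$, which has transcendence degree at least $\dim\N$ over $K(y_j)$. Hence $\dim\sigma(B_j)\ge\dim\N$, and $\sigma(B_j)=\N$.
\end{proof}

\begin{thm}\label{thm free}
Let $F$ be an ID-field with $\trdeg(F/K)<\lambda$ and $[F:F^p]=p$. Suppose that $G_F$ is free profinite on a nonempty set $X$, and let $\Omega$ be an algebraic closure of $K((t))$. Then
\[
\Pi_F\cong\Phi(X,\Omega).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem basic} and Theorems \ref{thm proj} and \ref{thm rich}, $\Pi_F$ is reduced, projective and rich, with $\rk(\Pi_F)\le\lambda$. In particular $|X|\le\lambda$. By Remark \ref{rem sharp} and Lemma \ref{lem free}, $\Phi(X,\Omega)$ has the same properties and the same component group. Proposition \ref{prop unique} gives the isomorphism.
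\end{proof}

By the theorem of Harbater and Pop, function fields in one variable satisfy these hypotheses with $|X|=\kappa$. This proves Theorem A. We end with two consequences.

\begin{cor}
Let $F$ and $F'$ be ID-fields of transcendence degree one over $K$, not necessarily finitely generated. Then $\Pi_F\cong\Pi_{F'}$ if and only if $G_F\cong G_{F'}$.
\end{cor}
\begin{proof}
Both absolute Galois groups are projective by Tsen's theorem (\cite{Ser97}, II.3.3). So Lemma \ref{lem basic} and Theorems \ref{thm proj} and \ref{thm rich} allow us to apply Proposition \ref{prop unique}. The converse follows by passing to $\pi_0$.
\end{proof}

\begin{cor}
Let $F$ be a function field in one variable over $K$. An ID-embedding problem in $\Red$ with kernel $\A$ has exactly one proper solution $\Pi_F\to\tG$ if $\A$ is infinitesimal, exactly $\kappa$ if $\A$ is finite but not infinitesimal, and exactly $\kappa^{\aleph_0}$ if $\dim\A>0$.
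\end{cor}
\begin{proof}
By Theorems A and B there is a proper solution $g\in\tG(\Omega)^{(X)}$. The solutions are the products $ag$ with $a\in\A(\Omega)^{(X)}$. Their number is $1$, $\kappa$ or $\lambda$ in the three cases. If $a$ is trivial on the finite support of $g$, then $ag$ still generates $\tG$. This already gives $1$, $\kappa$ or $\lambda$ proper solutions.
\end{proof}

\begin{thebibliography}{BHHW21b}
\bibitem[BHHW21a]{BHHW21a} Bachmayr, A., Harbater, D., Hartmann, J., Wibmer, M.: \textit{Free differential Galois groups}. Trans. Amer. Math. Soc. 374 (2021), arXiv:1904.07806
\bibitem[BHHW21b]{BHHW21b} Bachmayr, A., Harbater, D., Hartmann, J., Wibmer, M.: \textit{The differential Galois group of the rational function field}. Adv. Math. 381 (2021), arXiv:2004.05906
\bibitem[Bor91]{Bor91} Borel, A.: \textit{Linear Algebraic Groups}, second edition. Springer (1991)
\bibitem[BS64]{BS64} Borel, A., Serre, J.-P.: \textit{Th\'eor\`emes de finitude en cohomologie galoisienne}. Comment. Math. Helv. 39:111--164 (1964)
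\bibitem[CGP15]{CGP15} Conrad, B., Gabber, O., Prasad, G.: \textit{Pseudo-reductive Groups}, second edition. Cambridge University Press (2015)
\bibitem[DM82]{DM82} Deligne, P., Milne, J.S.: \textit{Tannakian categories}. In Lecture Notes in Math. 900, 101--228. Springer (1982)
\bibitem[dS07]{dS07} dos Santos, J.P.: \textit{Fundamental group schemes for stratified sheaves}. J. Algebra 317:691--713 (2007)
\bibitem[Ern11]{Ern11} Ernst, S.: \textit{Iterative differential embedding problems in positive characteristic}. arXiv:1107.1962 (2011)
\bibitem[FW22]{FW22} Feng, R., Wibmer, M.: \textit{Differential Galois groups, specializations and Matzat's conjecture}. arXiv:2209.01581 (2022)
\bibitem[Har95]{Har95} Harbater, D.: \textit{Fundamental groups and embedding problems in characteristic $p$}. Contemp. Math. 186:353--369 (1995)
\bibitem[Mat01]{Mat01} Matzat, B.H.: \textit{Differential Galois Theory in Positive Characteristic}, notes by J. Hartmann. IWR-Preprint 2001-35 (2001)
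\bibitem[MvdP03a]{MvdP03a} Matzat, B.H., van der Put, M.: \textit{Iterative differential equations and the Abhyankar conjecture}. J. Reine Angew. Math. 557:1--52 (2003)
\bibitem[MvdP03b]{MvdP03b} Matzat, B.H., van der Put, M.: \textit{Constructive differential Galois theory}. MSRI Publications 41, 425--467 (2003)
\bibitem[Mau10]{Mau10} Maurischat, A.: \textit{Galois theory for iterative connections and nonreduced Galois groups}. Trans. Amer. Math. Soc. 362:5411--5453 (2010)
\bibitem[Mau19]{Mau19} Maurischat, A.: \textit{Reduced group schemes as iterative differential Galois groups}. arXiv:1905.07238 (2019)
\bibitem[Pop95]{Pop95} Pop, F.: \textit{\'Etale Galois covers of affine smooth curves}. Invent. Math. 120:555--578 (1995)
\bibitem[RZ10]{RZ10} Ribes, L., Zalesskii, P.: \textit{Profinite Groups}, second edition. Springer (2010)
\bibitem[Roe07]{Roe07} R\"oscheisen, A.: \textit{Iterative Connections and Abhyankar's Conjecture}. Dissertation, Heidelberg (2007)
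\bibitem[Ser97]{Ser97} Serre, J.-P.: \textit{Galois Cohomology}. Springer (1997)
\bibitem[Wib20]{Wib20} Wibmer, M.: \textit{Free proalgebraic groups}. \'Epijournal G\'eom. Alg\'ebrique 4, Art. 1 (2020)
\bibitem[Wib21]{Wib21} Wibmer, M.: \textit{Subgroups of free proalgebraic groups and Matzat's conjecture for function fields}. arXiv:2102.02553 (2021)
\end{thebibliography}

\end{document}
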